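\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\rest}{{\mathord{\upharpoonright}}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\forces}{\Vdash}
\newcommand{\p}{{\bf P}}
\newcommand{\C}{{\bf C}}
\newcommand{\V}{{\bf V}}
\newcommand{\can}{2^{\omega}}
\newcommand{\baire}{\omega^{\omega}}
\newcommand{\Proof}{\noindent{\sc Proof}\hspace{0.2in}}
\newcommand{\QED}{\hspace{0.2in}\vrule width 6pt height 6pt depth 0pt\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Non-Knaster Souslin Forcing\\ from One Cohen Real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note returns to the question of whether a simply defined ccc forcing
notion must have the Knaster property. Judah, Ros\l anowski and Shelah
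showed in [JRS] that consistently it need not, and Todorcevic gave another
example in [To3]. Here we obtain the result from a counting argument and a
single Cohen real.

Call a partial order {\em Souslin} if its conditions form an analytic set of
reals and its order and incompatibility relations are analytic. It has the
{\em Knaster property} if each uncountable set of conditions has an
uncountable subset whose members are pairwise compatible. Under
${\bf MA}_{\omega_1}$ all ccc orders have this property, so a counterexample
can only be consistent. Theorem 2.7 of [JRS] asserts the consistency of a ccc
Souslin forcing without the Knaster property. Theorem 2.8 there answers a
question of Bagaria by adding the demand that the generic extension be
generated by a real.

In the second section we prove both theorems with one forcing notion $\p_c$,
defined by an explicit formula from a real $c$. Whatever $c$ is, $\p_c$ is
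Borel and ccc, and its generic filter is coded by a real. When $c$ is a Cohen
real, $\p_c$ is not Knaster. Nothing is assumed about the ground model, and
apart from the basic facts about forcing and Borel sets we quote only the
$\Delta$-system lemma. The section ends with a comparison with the earlier
proofs and an account of the ideas borrowed from them and from other sources.

The third section is not needed for the proof. It removes the parameter $c$,
and it shows that the example is compatible with ${\bf b}>\omega_1$. The
examples in sections 3--7 of [JRS] concern other questions and are not treated
here.

As in [JRS], the stronger of two conditions is the larger one. Cohen forcing
$\C$ is $\omega^{<\omega}$ ordered by extension. For distinct $x,y\in\can$ let
$\Delta(x,y)$ be the least $k$ with $x(k)\neq y(k)$. We fix a recursive
bijection $\langle\cdot,\cdot\rangle:\omega\times\omega\to\omega$ and define the
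$m$-th {\em column} $(y)_m\in\can$ of $y\in\can$ by
$(y)_m(k)=y(\langle m,k\rangle)$.

\section{On the failure of the Knaster property}

We attach to each real a countable set of forbidden points, and force with
finite sets in which no point forbids another.

Let $c\in\baire$ and $X=2^{<\omega}\cup\can$. For $y\in\can$ put
\[
N_c(y)=\{x\in\can\setminus\{y\}:\ x=(y)_{c(\Delta(x,y))}\}\ \cup\
\{y\rest k:k\in\omega\},
\]
and for $s\in 2^{<\omega}$ put $N_c(s)=\emptyset$. Thus, among the reals which
split from $y$ at level $k$, only the column of $y$ with number $c(k)$ can be
forbidden by $y$. The finite sequences serve only to code the generic filter
in Lemma~\ref{real}. For $p\subseteq X$ write
$N_c(p)=\bigcup_{y\in p}N_c(y)$, and let
\[
\p_c=\{p\in[X]^{<\omega}:\ p\cap N_c(p)=\emptyset\},
\]
ordered by inclusion. Every singleton is a condition, and conditions $p,q$ are
compatible exactly when $p\cup q\in\p_c$.

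\begin{lemma}\label{ad}
The sets $N_c(y)$, $y\in X$, are countable, and $N_c(y)\cap N_c(z)$ is finite
whenever $y\neq z$.
\end{lemma}

\Proof We may assume $y,z\in\can$. The set $N_c(y)$ consists of columns and
initial segments of $y$, so it is countable. Let $d=\Delta(y,z)$. The reals
$y,z$ have only $d+1$ common initial segments. A real $x\in N_c(y)\cap N_c(z)$
differs at $d$ from $y$ or from $z$, so $\Delta(x,y)\leq d$ or
$\Delta(x,z)\leq d$. Hence $x$ is one of the reals $(y)_{c(k)}$, $(z)_{c(k)}$
with $k\leq d$. \QED

\begin{lemma}\label{ccc}
$\p_c$ is Souslin (in fact Borel) and satisfies ccc.
\end{lemma}

\Proof Identify a finite subset of $X$ with its increasing enumeration in a
fixed Borel linear order of $X$. This makes $[X]^{<\omega}$ a standard Borel
space, which we may regard as a Borel set of reals. The relation
``$x\in N_c(y)$'' is Borel. So are ``$p\in\p_c$'', ``$p\subseteq q$'' and
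``$p\cup q\notin\p_c$'', since they quantify only over the finitely many
members of $p$ and $q$.

Suppose that ${\cal A}\subseteq\p_c$ is an uncountable antichain. If $p,q$ are
incompatible, this is witnessed by a point of $p\setminus q$ and a point of
$q\setminus p$. So we may pass to a $\Delta$-system, delete its root, and assume
that the members of $\cal A$ are pairwise disjoint and have the same size
$n\geq 1$.

Take distinct $p_k\in{\cal A}$ for $k\in\omega$. The set
$\bigcup_{k}(p_k\cup N_c(p_k))$ is countable, so there are distinct
$q_0,\ldots,q_n\in{\cal A}$ disjoint from it. Since $q_i$ is incompatible with
$p_k$ and misses $N_c(p_k)$, the set $N_c(q_i)$ meets $p_k$. There are $n+1$
indices $i$ and only $n$ points in $p_k$. Hence each $p_k$ meets
\[
F=\bigcup_{i<j\leq n}\big(N_c(q_i)\cap N_c(q_j)\big).
\]
The $p_k$ are pairwise disjoint, so $F$ is infinite. The $q_i$ are finite and
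pairwise disjoint, so $F$ is finite by Lemma~\ref{ad}, a contradiction. \QED

\begin{lemma}\label{cohen}
If $c\in\baire$ is a Cohen real over $\V$, then in $\V[c]$ the forcing $\p_c$
does not have the Knaster property.
\end{lemma}

\Proof In $\V$ choose distinct reals $x_\beta\in\can$, $\beta<\omega_1$, so that
$x_\alpha$ is a column of $x_\beta$ whenever $\alpha<\beta$. (At stage $\beta$,
list the earlier reals in the columns with positive numbers, and use column
$0$ to make $x_\beta$ new.) Cohen forcing preserves $\omega_1$, so the
singletons $\{x_\beta\}$ form an uncountable subset of $\p_c$ in $\V[c]$.

Suppose that $s\in\C$ forces that $\dot A\subseteq\omega_1$ is uncountable and
that the conditions $\{x_\alpha\}$, $\alpha\in\dot A$, are pairwise compatible.
As $\C$ is countable, there is $t\supseteq s$ for which the set
$B=\{\alpha:t\forces\alpha\in\dot A\}$ is uncountable. Pick $\alpha<\beta$ in
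$B$ such that $x_\alpha\rest\lh(t)=x_\beta\rest\lh(t)$, and pick $m$ such that
$x_\alpha=(x_\beta)_m$. Since $\Delta(x_\alpha,x_\beta)\geq\lh(t)$, we can extend
$t$ to a condition $u$ with
\[
u(\Delta(x_\alpha,x_\beta))=m.
\]
Then $u$ forces $\alpha,\beta\in\dot A$ and $x_\alpha\in N_{\dot c}(x_\beta)$, so
it forces that $\{x_\alpha\}$ and $\{x_\beta\}$ are incompatible. This
contradicts the choice of $s$. \QED

Lemmas \ref{ccc} and \ref{cohen} already give the required ccc Souslin forcing
which is not Knaster. We now check that it meets Bagaria's demand as well.

\begin{lemma}\label{real}
Let $c\in\baire\cap\V$, let $G\subseteq\p_c$ be generic over $\V$, and put
$r=2^{<\omega}\cap\bigcup G$. Then $\V[G]=\V[r]$.
\end{lemma}

\Proof The filter $G$ consists of all finite subsets of $\bigcup G$. So it is
enough to show that for $y\in\can\cap\V$,
\[
y\in\bigcup G\quad\Longleftrightarrow\quad(\forall k\in\omega)(y\rest k\notin r).
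\]
The forward implication holds because $y\rest k\in N_c(y)$. For the converse,
let $p$ be a condition with $y\notin p$. For large $k$, no real in $p$ extends
$y\rest k$, and then $p\cup\{y\rest k\}$ is a condition. Thus the conditions
containing $y$ or some $y\rest k$ are dense, and $G$ contains one of them. \QED

Applying Lemmas \ref{ccc} and \ref{real} inside $\V[c]$, together with
Lemma~\ref{cohen}, we arrive at the result.

\begin{theorem}\label{main}
If $c$ is a Cohen real over $\V$, then in $\V[c]$ the order $\p_c$ is a ccc
Souslin forcing which does not have the Knaster property and whose generic
extension is generated by a real. In particular, the existence of such a
forcing is consistent with {\bf ZFC}. \QED
\end{theorem}

We compare this with the two earlier constructions. The one in [JRS] uses a
universal sequence of maps on $\omega$, two thinning lemmas based on Fodor's
lemma, an auxiliary ccc forcing which adds $\omega_1$ reals, and a space of codes
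for countable linear orders. For the generic real the order is then modified
and examined again.

The conditions of Todorcevic's order are finite sets of convergent sequences of
reals, none of which contains the limit of any of them. It is ccc, and it is
not Knaster if ${\bf b}=\omega_1$ (see [To3], and [BPT] for other spaces). In that
order different sequences may have the same limit, so the forbidden sets are
not almost disjoint, and the chain condition is derived from the topology of
the line. To refute the Knaster property one needs sequences which anticipate
all uncountable sets of reals. These come from an unbounded family of size
$\omega_1$ or, under {\bf CH}, from a diagonalization against all countable sets
of reals followed by a separability argument.

In $\p_c$ a point determines its own forbidden set, and this reduces the chain
condition to the pigeonhole principle. Nothing has to be anticipated either:
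any two sufficiently close reals $x_\alpha,x_\beta$ are made incompatible by
choosing one value of $c$.

Several ingredients are not new. Forbidding points which converge to the given
point is the idea behind both [JRS] and [To3]. Testing the index of $x$ in an
enumeration attached to $y$ against a function of $\Delta(x,y)$ is modelled on
the set mappings which Todorcevic builds from unbounded families in [To2].
Combining a Cohen real with ground model enumerations of countable ordinals is
the method of Roitman [Ro] and of Todorcevic's construction of a Souslin tree
from a Cohen real [To1]. Almost disjoint set mappings with no uncountable free
set go back to Hajnal's work under {\bf CH} [Ha], and the count in
Lemma~\ref{ccc} is the standard one for almost disjoint sets. Lemma~\ref{real}
is a form of almost disjoint coding [JeSo], which is also the method of
Theorem 2.8 of [JRS]. Our contribution is the formula for $N_c$, which lets
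these devices work together in one Borel order, and the resulting proof.

\section{On the parameter and the model}

The definition of a Souslin forcing allows real parameters, but the example
does not need one.

\begin{proposition}
There is a ccc Borel forcing notion $\p^*$, defined without parameters, whose
generic extension is generated by a real and which is not Knaster in any
extension by one Cohen real.
\end{proposition}

\Proof Let $X^*=(\baire\times\can)\cup\bigcup_{k}(\omega^k\times 2^k)$. Put
$N^*(v)=\emptyset$ if $v$ is a pair of finite sequences, and otherwise put
\[
N^*(c,y)=\{(c,x):x\in N_c(y)\cap\can\}\ \cup\ \{(c\rest k,y\rest k):k\in\omega\}.
\]
Define $\p^*$ from $X^*$ and $N^*$ as before. The sets $N^*(c,y)$ are countable
and pairwise almost disjoint. For equal first coordinates this is
Lemma~\ref{ad}, and for different ones the intersection contains only common
initial segments. The proof of Lemma~\ref{ccc} used nothing else, apart from
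the Borel definition. The proof of Lemma~\ref{real} applies with
$(c\rest k,y\rest k)$ in place of $y\rest k$. Finally, if $c$ is a Cohen real,
the proof of Lemma~\ref{cohen} shows that no uncountably many of the conditions
$\{(c,x_\alpha)\}$ are pairwise compatible. \QED

Roitman [Ro] proved that if ${\bf MA}_{\omega_1}(\sigma\mbox{-centered})$ holds
in $\V$ and $c$ is a Cohen real over $\V$, then it holds in $\V[c]$. This axiom
implies ${\bf b}>\omega_1$. Since the ground model in Theorem~\ref{main} is
arbitrary, we get an example in a model where the hypothesis of Todorcevic's
theorem fails.

\begin{corollary}
It is consistent with {\bf ZFC} $+$
${\bf MA}_{\omega_1}(\sigma\mbox{-centered})$, and hence with
${\bf b}>\omega_1$, that some ccc Souslin forcing whose generic extension is
generated by a real does not have the Knaster property. \QED
\end{corollary}

\noindent{\sc Remark:}\hspace{0.15in} Todorcevic's order also fails to be
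Knaster in $\V[c]$. Identify $\can$ with the Cantor subset of the line. The set
$N_c(x_\beta)\cap\can$ has at most one point splitting from $x_\beta$ at each
level, so it is contained in a sequence $s_\beta$ which converges to $x_\beta$
and omits $x_\beta$. By the proof of Lemma~\ref{cohen}, each uncountable subset
of $\omega_1$ contains $\alpha<\beta$ with $\lim s_\alpha\in s_\beta$, and then
$\{s_\alpha\}$ and $\{s_\beta\}$ are incompatible.

\end{document}
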